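# Dehn's problems in the groups F/N^(d): exact reductions, quasi-linear algorithms and quadratic conjugator length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gul, Sohrabi and Ushakov proved that, for a recursively enumerable normal subgroup $N$ of a free group $F$, the conjugacy problem in $F/N'$ is decidable if and only if the power problem in $F/N$ is. We prove that the two problems are polynomial-time equivalent for every $N$. The direction that previously had no complexity bound becomes a linear-time many-one reduction. For free solvable groups we solve the word, power and conjugacy problems deterministically in time $O(n\log^2 n)$, uniformly in rank and derived length. The previous bounds for conjugacy were $\tilde O(n^5)$, or $\tilde O(n^4)$ with randomization. We also show that nonabelian free solvable groups have exactly quadratic conjugator length.

## 1. Introduction

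Let $F=F(X)$ be free on a finite nonempty set $X$, let $N\trianglelefteq F$, and let $N^{(d)}$ be the $d$th derived subgroup of $N$. We write WP and CP for the word and conjugacy problems. The power problem PP asks, given words $a,b$, whether $b\in\langle a\rangle$. The conjugator length $\mathrm{CL}(n)$ is the least $\ell$ such that any two conjugate elements of total length at most $n$ have a conjugator of length at most $\ell$.

### Previous results

**Reductions.** Building on Matthews [Mat], Remeslennikov–Sokolov [RS], Gupta [Gup] and Anokhin [Ano], Gul, Sohrabi and Ushakov [GSU] proved the following for recursively enumerable $N$.

- $\mathrm{CP}(F/N')$ is decidable if and only if $\mathrm{PP}(F/N)$ is.
- $\mathrm{WP}(F/N)$, $\mathrm{WP}(F/N')$ and $\mathrm{PP}(F/N')$ are all decidable or all undecidable.
- If $\mathrm{WP}(F/N)\in\mathbf P$, then WP, PP and CP for $F/N^{(d)}$ are in $\mathbf P$ for $d\ge2$.

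Their reductions from problems in $F/N$ to problems in $F/N'$ are unbounded searches, and they use an enumeration of $N$. Miasnikov, Vassileva and Weiß [MVW] obtained efficient reductions in both directions for wreath products, and noted that [GSU] does not give such precise bounds.

**Free solvable groups.** For $F/F^{(d)}$, the best general running times I know are those of Ushakov [Ush], which improve on [MRUV, Vas]. His conjugacy bound is still the one quoted in [MU].

| Problem | Deterministic [Ush] | Monte Carlo [Ush] | Deterministic, this paper |
|---|---|---|---|
| word | $\tilde O(n^2)$ | $\tilde O(n)$ | $O(n\log^2n)$ |
| power | $\tilde O(n^2)$ | $\tilde O(n)$ | $O(n\log^2n)$ |
| conjugacy | $\tilde O(n^5)$ | $\tilde O(n^4)$ | $O(n\log^2n)$ |

For $d=2$ the word problem was already known to be quasi-linear [MRUV]. For each fixed free solvable group, conjugacy is in $\mathsf{TC}^0$ [MVW]. Sale [Sal] proved that the conjugator length of free solvable groups is at most cubic.

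### New results

**Theorem A.** *Let $N\trianglelefteq F$ be arbitrary, not necessarily recursively enumerable.*

1. *If $N\neq1$ and $F/N$ is not virtually cyclic, there is a word $r\in N$ such that for all words $a,b$, with $m=2|a|+1$,*
$$b=1\text{ in }F/N\iff rbr^{-1}b^{-1}=1\text{ in }F/N',$$
$$b\in\langle a\rangle\text{ in }F/N\iff a\text{ is conjugate to }r^mbr^{-m}b^{-1}a\text{ in }F/N'.$$
2. *For every $N$ there are linear-time many-one reductions from $\mathrm{WP}(F/N)$ to $\mathrm{WP}(F/N')$ and from $\mathrm{PP}(F/N)$ to $\mathrm{CP}(F/N')$.*
3. *Under polynomial-time Turing reductions, $\mathrm{PP}(F/N)\equiv\mathrm{CP}(F/N')$, and for each $d\ge1$*
$$\mathrm{WP}(F/N)\equiv \mathrm{WP}(F/N^{(d)})\equiv \mathrm{PP}(F/N^{(d)})\equiv \mathrm{CP}(F/N^{(d+1)}).$$

In particular, the converse of the polynomial-time theorem of [GSU] holds. The word $r$ depends only on $N$. We prove that it exists, but do not compute it from a presentation.

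**Theorem B.** *There is a deterministic algorithm which, given $d\ge1$ and words $u,v$ of total length $n\ge2$, solves the word, power and conjugacy problems in $F/F^{(d)}$ in time*
$$O\big(n\log n\cdot\min\{d,\log n\}\big).$$
*The constant is independent of $d$ and $|X|$. For the power problem the algorithm also finds the exponent.*

Time is measured on a random access machine with $O(\log n)$-bit registers, each input letter occupying one register. The bit complexity is therefore $\tilde O(n)$, which is optimal up to logarithmic factors.

**Theorem C.** *For every $N\trianglelefteq F$ and $d\ge2$, the group $F/N^{(d)}$ satisfies $\mathrm{CL}(n)\le9n^2$. If $N\ne1$ and $|X|\ge2$, then $\mathrm{CL}(n)=\Theta(n^2)$.*

Thus conjugacy in a nonabelian free solvable group can be decided much faster than a conjugator can, in the worst case, be written out as a word.

## 2. Flows

This section is essentially known. See [GSU, Ush]; Lemma 1(d) goes back to Mal'cev. We include the short proofs.

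Words need not be reduced. A *rotation* of a word $w$ is a cyclic permutation of it, so it equals $g^{-1}wg$ for a prefix $g$ of $w$.

For $H\le F$, the Schreier graph $\Delta_H$ has vertices $Hg$ and, for $x\in X$, an edge $(Hg,x)$ with origin $Hg$ and terminus $Hgx$. The *flow* $\pi^H(w)$ is the integer vector counting the signed traversals of each edge by the path $w$ starting at $H$. Its $\ell^1$-norm satisfies $\|\pi^H(w)\|\le|w|$.

Since $H$ is the fundamental group of $\Delta_H$, the map $\pi^H$ induces an isomorphism from $H/H'$ onto the group $H_1(\Delta_H)$ of integer cycles. For normal $N$ this gives the flow form of the Magnus embedding:
$$\pi^N(ab)=\pi^N(a)+a\,\pi^N(b),\qquad a=b\text{ in }F/N'\iff\pi^N(a)=\pi^N(b).\tag{1}$$

Fix $N$ and put
$$H_u=\langle u\rangle N,\qquad \theta(u)=\pi^{H_u}(u).$$
If $u=cvc^{-1}$ in $F/N'$, then $H_vg\mapsto H_ucg$ is a label-preserving isomorphism $\Delta_{H_v}\to\Delta_{H_u}$, which we also denote by $c$. Since $N'\le H_u'$,
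$$\theta(u)=c\,\theta(v).\tag{2}$$
In particular, $\|\theta(u)\|$ is a conjugacy invariant in $F/N'$.

**Lemma 1.**

(a) *If $u\notin N'$, then $\theta(u)\ne0$, and $u^k=w$ in $F/N'$ implies $|k|\le|w|$. In particular, $F/N'$ is torsion-free.*

(b) *If $u=v$ in $F/N$ and $\theta(u)=\theta(v)$, then $v=a^{-1}ua$ in $F/N'$ for some $a\in N$.*

(c) *Let $u\notin N'$. Then $u,v$ are conjugate in $F/N'$ if and only if they have rotations $u',v'$ with $u'=v'$ in $F/N$ and $\theta(u')=\theta(v')$.*

(d) *Suppose $u$ has infinite order in $F/N$ and $c$ commutes with $u$ in $F/N'$. Then some positive power of $c$ lies in $H_u$. If $c\in N$, then $c\in N'$.*

*Proof.* (a) If $\theta(u)=0$, then $u\in H_u'\le N$. Hence $H_u=N$ and $u\in N'$. The bound follows from $\pi^{H_u}(w)=k\theta(u)$.

(b) The map $a\mapsto u^{-1}a^{-1}ua$ is an endomorphism of $N/N'$. Its image is normal in $H_u/N'$ with abelian quotient, so the image is $H_u'/N'$. By hypothesis $u^{-1}v\in H_u'$.

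(c) Sufficiency follows from (b). Conversely, let $u=cvc^{-1}$ in $F/N'$. By (2) and (a), the loop $u$ at $H_u$ and the loop $v$ at $H_uc$ share a vertex. So $H_ug=H_ucg'$ for prefixes $g$ of $u$ and $g'$ of $v$. The corresponding rotations $u',v'$ are conjugate modulo $N'$ by $g^{-1}cg'\in H_{u'}$. They therefore agree modulo $H_{u'}'$, which gives both conditions.

(d) By (2), $c$ permutes the finite nonempty support of $\theta(u)$. So some positive power of $c$ fixes a vertex, and hence lies in $H_u$. If $c\in N$, then (1) gives $u\,\pi^N(c)=\pi^N(c)$. Since $u$ has infinite order and the support is finite, $\pi^N(c)=0$. ∎

## 3. Proof of Theorem A

The reductions in [GSU] search for a commutator whose existence is guaranteed by the Auslander–Lyndon theorem [AL]. We show that a single relator works for all inputs.

For $H\ge N$ and $r\in N$, let $\varphi_r(Hb)=\pi^H(brb^{-1})$. This is the flow of the loop labelled $r$ at the vertex $Hb$.

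**Lemma 2.** *Suppose $N\ne1$ and $F/N$ is not virtually cyclic. There is $r\in N$ such that $\varphi_r(Hb)\ne\varphi_r(H)$ whenever $H\ge N$, $H/N$ is cyclic and $b\notin H$.*

*Proof.* Let $\mathcal H$ be the set of subgroups $H\ge N$ with $H/N$ locally cyclic. If a subset of $F$ is not in $\mathcal H$, this is witnessed by the membership or non-membership of finitely many elements. So $\mathcal H$ is closed in $\{0,1\}^F$, and hence compact. Every $H\in\mathcal H$ has infinite index, since otherwise $H/N$ would be finitely generated and $F/N$ virtually cyclic.

*Step 1: some relator has nonzero flow.* If $K\ge N$ has infinite index, then $\Delta_K$ is infinite and locally finite, and a fixed nontrivial reduced word of $N$ labels a loop at every vertex. So $\Delta_K$ contains infinitely many disjoint circuits, and $H_1(\Delta_K;\mathbb Q)$ is infinite-dimensional.

For $H\in\mathcal H$, let $V_H$ be the rational span of $\pi^H(N)$. Then
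$$H_1(\Delta_H;\mathbb Q)/V_H\cong(H/N)\otimes\mathbb Q$$
has dimension at most 1. In particular, $V_H\neq0$.

Two loops with the same nonzero flow share a vertex. Therefore
$$\varphi_r(Hb)=\varphi_r(H)\ne0\ \Longrightarrow\ Hb=Hw\text{ for some word }w\text{ with }|w|\le|r|.\tag{3}$$

*Step 2: for $H\in\mathcal H$ and $b\notin H$, some relator distinguishes $Hb$ from $H$.* Put
$$K=\{b\in F:\ \pi^H(brb^{-1})=\pi^H(r)\text{ for all }r\in N\}.$$
Since $N$ is normal, $K$ is a subgroup, and it contains $H$. By Step 1 and (3), the index $q=[K:H]$ is finite. We must show $q=1$.

Let $p:\Delta_H\to\Delta_K$ be the covering map. Let $p^*$ send an edge to the sum of its $q$ lifts, so that $p_*p^*=q$. For $r\in N$,
$$p^*\pi^K(r)=\sum_{Hb\subseteq K}\varphi_r(Hb)=q\,\pi^H(r).$$
Thus $V_H$ lies in the image of $p^*$, on which $p_*$ is injective. So the kernel of $p_*$ on $H_1(\Delta_H;\mathbb Q)$ has dimension at most 1.

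On the other hand, $K$ has infinite index. So $\Delta_K$ has a finite connected subgraph with first Betti number $\beta\ge3$. By Euler characteristic, its preimage has first Betti number at least $q(\beta-1)+1$. Hence the kernel has dimension at least $(q-1)(\beta-1)$. This forces $q=1$.

*Step 3: finitely many relators suffice.* For fixed $r$ and $w$, the conditions $\varphi_r(H)\neq0$ and $\varphi_r(Hw)\ne\varphi_r(H)$ depend only on which of finitely many words lie in $H$. They are therefore open conditions.

By Step 1 and compactness, there is a finite $S_0\subset N$ such that each $H\in\mathcal H$ has $\varphi_r(H)\neq0$ for some $r\in S_0$. Let $L$ be the maximal length of a word in $S_0$.

For each $w$ with $|w|\le L$, the set $\{H\in\mathcal H:w\notin H\}$ is compact. By Step 2 there is a finite $S_w\subset N$ which, for each such $H$, contains a relator distinguishing $Hw$ from $H$.

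Let $\{r_1,\dots,r_t\}$ be the union of $S_0$ and these sets $S_w$. By (3), for all $H\in\mathcal H$ and $b\notin H$, some vector $D_i=\varphi_{r_i}(H)-\varphi_{r_i}(Hb)$ is nonzero.

*Step 4: one relator suffices.* Choose an integer $M>2\max|r_i|$ and put $r=\prod_i r_i^{M^i}$. Then
$$\varphi_r(H)-\varphi_r(Hb)=\sum_iM^iD_i.$$
Every entry of every $D_i$ has absolute value less than $M$. So the sum vanishes only if all the $D_i$ vanish. ∎

**Proof of Theorem A.** (1) Take $r$ from Lemma 2. The first equivalence is the case $H=N$, because $\pi^N(rbr^{-1}b^{-1})=\varphi_r(N)-\varphi_r(Nb)$.

For the second, put $H=H_a$ and $v=r^mbr^{-m}b^{-1}a$. Then $v=a$ in $F/N$, and
$$\theta(v)=\theta(a)+m\big(\varphi_r(H)-\varphi_r(Hb)\big).$$
If $b\in H$, then $a$ and $v$ are conjugate by Lemma 1(b). If $b\notin H$, then
$$\|\theta(v)\|\ge m-|a|>|a|\ge\|\theta(a)\|,$$
so they are not conjugate.

(2) Only the cases excluded from (1) remain. In those cases we solve $\mathrm{PP}(F/N)$, and hence $\mathrm{WP}(F/N)$, in linear time, and output a fixed positive or negative instance.

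If $N=1$, write $a=ga_0g^{-1}$ with $a_0$ cyclically reduced. Then test whether the reduced form of $g^{-1}bg$ is a repetition of $a_0$ or of $a_0^{-1}$.

If $F/N$ is virtually cyclic, fix a normal subgroup $\langle z\rangle$, trivial or infinite cyclic, of finite index $e$. Then $b\in\langle a\rangle$ if and only if $a^{-i}b\in\langle a^e\rangle$ for some $0\le i<e$. Reidemeister–Schreier rewriting tests membership in $\langle z\rangle$ and finds exponents in linear time. What remains is a divisibility test.

(3) By (1) of Section 2, $\mathrm{WP}(F/N')$ reduces to $\mathrm{WP}(F/N)$: compare all pairs of prefixes and compute the flow. By Lemma 1(a), $\mathrm{PP}(F/N')$ reduces to $\mathrm{WP}(F/N')$: try all exponents $|k|\le|b|$.

By Lemma 1(c), $\mathrm{CP}(F/N')$ reduces to $\mathrm{PP}(F/N)$. First test whether $u\in N'$, and then try all pairs of rotations. Each comparison of two Schreier vertices is one query to $\mathrm{PP}(F/N)$.

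These reductions, which are those of [GSU], take polynomial time. Also, WP is a special case of PP. Combine these facts with part (2), applied to $N,N',\dots,N^{(d)}$. ∎

## 4. Proof of Theorem B

Write $G_k=F/F^{(k)}$. Let $\pi_k$ and $\theta_k$ denote $\pi^N$ and $\theta$ for $N=F^{(k)}$. Thus $\pi_k$ detects equality in $G_{k+1}$.

For conjugacy, we first rotate $u$ and $v$ so that the remaining ambiguity in a conjugator is a single integer, its height. We then classify all rotations of both words simultaneously, one level of the derived series at a time.

### 4.1. Sorting implicitly given vectors

The next lemma uses the naming technique of Karp, Miller and Rosenberg [KMR].

**Lemma 3.** *Suppose each of the $M\ge2$ edges of a rooted tree carries an instruction "add $\delta$ to coordinate $e$". The root holds the zero vector, and every other node holds the result of applying the instruction to its parent's vector. If all integers involved fit in $O(1)$ registers, the lexicographic ranks of all these vectors can be computed in time $O(M\log M)$. Equal vectors receive equal ranks.*

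*Proof.* Walk around the tree, undoing instructions on the way back. This gives a sequence of $2M$ instructions.

Build a balanced binary tree over the sorted list of coordinates that occur. If an interval $I$ of this tree is affected by $M_I$ instructions, we rank the $M_I+1$ successive restrictions of the vector to $I$.

At a leaf, this means sorting integers. At an internal node, merge the chronological instruction lists of the two children. Each restriction is then a pair of known ranks in $[0,M_I]$, and radix sort ranks these pairs in time $O(M_I)$.

The leaves cost $O(M\log M)$ in total, and each of the $O(\log M)$ levels costs $O(M)$. ∎

Define total orders on the groups $G_k$ recursively, starting from the trivial group $G_0$. Fix an order on $X$, order the edges $G_k\times X$ lexicographically, and compare vectors at the least edge where they differ. Pull this order back to $G_{k+1}$ by $\pi_k$. These orders are left-invariant, by induction and the identity
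$$\pi_k(cg)-\pi_k(cg')=c\big(\pi_k(g)-\pi_k(g')\big).$$

Given the ranks in $G_k$ of all prefixes of some words, each letter is one instruction for updating $\pi_k$. Lemma 3 therefore gives the following.

**Corollary 4.** *For words of total length $O(n)$, we can jointly rank all their prefixes in each of $G_1,\dots,G_d$ in total time $O(dn\log n)$.*

This solves the word problem.

### 4.2. Bounding $d$, and the power problem

A nontrivial element of $F^{(k)}$ has length at least $3^k$ [Ush, GSU]. It follows that if $3^{d-1}>2n$, all three problems have the same answers in $G_d$ as in $F$. This is immediate for the word problem, so we may suppose $u\ne1$.

- If $u,v$ are conjugate in $G_d$, Lemma 1(c) gives rotations that are equal in $G_{d-1}$, hence in $F$.
- If $v=u^k$ in $G_d$, then $[u,v]=1$ in $F$. So $u=w^i$ and $v=w^j$ in $F$, with $w\ne1$ and $|w|\le n$. Since $w$ has infinite order in $G_d$, we get $j=ik$.

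We may thus assume $d=O(\log n)$, and it suffices to achieve time $O(dn\log n)$.

The cases where $u$ or $v$ is trivial in $G_d$ are immediate. Otherwise, compute the *depth* $s<d$ of $u$, defined by $u\in F^{(s)}\setminus F^{(s+1)}$. Repeated use of Lemma 1(d) shows that, for $k\ge s+1$,
$$c\in F^{(s+1)}\ \text{ and }\ cu=uc\text{ in }G_k\ \Longrightarrow\ c=1\text{ in }G_k.\tag{4}$$
Applying this to $c=vu^{-j}$, we see that $v=u^j$ in $G_d$ if and only if
$$[u,v]=1\text{ in }G_d\quad\text{and}\quad\pi_s(v)=j\,\pi_s(u).$$
Corollary 4 lets us test these conditions and find $j$. This solves the power problem.

For conjugacy, we may assume that $v$ also has depth $s$, since depth is a conjugacy invariant.

### 4.3. Two alignments

**First alignment.** The cycle $\pi_s(u)$ is nonzero. Rotate $u$ at a prefix representing the origin of the least edge in its support, and do the same for $v$. Now both least edges have origin 1.

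If $u=cvc^{-1}$ in $G_{s+1}$, then $\pi_s(u)=c\,\pi_s(v)$. Left-invariance forces $c=1$ in $G_s$, and so $u=v$ in $G_{s+1}$. We therefore test this equality and answer "no" if it fails. If it holds and $d=s+1$, we answer "yes".

**Heights.** Assume now that $d\ge s+2$ and $u=v$ in $G:=G_{s+1}$. Put
$$f=\pi_s(u),\qquad A=F^{(s)}/F^{(s+1)},\qquad R=\{a\in A:\pi_s(a)\in\mathbb Qf\}.$$
By the argument just given, $A$ is the centralizer of $u$ in $G$. The subgroup $R$ consists of the elements of $A$ that have a positive power in $\langle u\rangle$.

Choose an edge $e_0\in\operatorname{supp}f$ that the paths $u$ and $v$ together traverse least often. Put $m=|f(e_0)|$, so $1\le m\le n$. For $g\in G$ define
$$h(g)=\operatorname{sgn}(f(e_0))\,\pi_s(g)(e_0),\qquad y(g)=m\,\pi_s(g)-h(g)f.$$
We also regard $h$ and $y$ as functions on $F$ and on $G_k$ for $k\ge s+1$. We call $h$ the *height*. Appending a letter changes it by at most 1, and $h(u)=h(v)=m$.

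For $a\in A$ we have $h(ag)=h(a)+h(g)$ and $y(ag)=y(a)+y(g)$. For $a\in R$ we have $\pi_s(a)=h(a)f/m$. So $y$ vanishes on $R$, and $h$ is injective on $R$. If $y(g)=y(g')$, then $\pi_s(g')-\pi_s(g)$ is a cycle in $\mathbb Qf$, so $g'g^{-1}\in R$. Hence, in $G$,
$$\begin{aligned}Rg=Rg'&\iff y(g)=y(g'),\\ \langle u\rangle g=\langle u\rangle g'&\iff y(g)=y(g')\ \text{ and }\ h(g)\equiv h(g')\pmod m.\end{aligned}\tag{5}$$

Reading a letter updates $y$ by one instruction, plus $|\operatorname{supp}f|$ further instructions if the letter traverses $e_0$. The edge $e_0$ is traversed at most $n/|\operatorname{supp}f|$ times, so there are at most $2n$ instructions in total. Lemma 3 ranks the values of $y$ on all prefixes of $u$ and $v$ in time $O(n\log n)$. By (5), we then also obtain the nonzero flows $\theta_{s+1}(u)$ and $\theta_{s+1}(v)$.

**Second alignment.** Among the prefixes of $u$ that represent origins of edges in $\operatorname{supp}\theta_{s+1}(u)$, choose $g$ with $y(g)$ least. Choose $g'$ for $v$ in the same way.

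Suppose $u=cvc^{-1}$ in $G_{s+2}$. The image of $c$ in $G$ lies in $A$, so multiplication by $c$ adds a constant vector to $y$. By (2), $y(cg')=y(g)$. Hence $g^{-1}cg'\in g^{-1}Rg$ in $G$.

Replace $u,v$ by the rotations $g^{-1}ug$ and $g'^{-1}vg'$. This replaces each conjugator $c$ by $g^{-1}cg'$, and replaces $R$ by $g^{-1}Rg\le A$. If the new words differ in $G$, we can therefore answer "no".

Otherwise, recompute $f,R,e_0,m,h,y$ for the new words. We now have:

$(*)$ *If $w,w'\in\{u,v\}$ and $w=cw'c^{-1}$ in $G_{s+2}$, then the image of $c$ in $G$ lies in $R$.*

For conjugators between $u$ and $v$ we have just arranged this. For elements centralizing $u$ or $v$ it follows from Lemma 1(d).

### 4.4. Coordinates for rotations

Take two disjoint copies of $\mathbb Z$, called the $u$-line and the $v$-line. Their elements are *positions*, and $w_p\in\{u,v\}$ denotes the word belonging to the line of $p$.

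On the $w$-line, let $g_p\in F$ be the prefix of $w$ of length $p$ when $0\le p<|w|$. Extend this to all $p$ by $g_{p+|w|}=wg_p$. Put
$$\rho_p=g_p^{-1}w_pg_p,\qquad h(p)=h(g_p).$$
Thus $\rho_p$ is a rotation of $w_p$, and $h(p+|w_p|)=h(p)+m$.

For $k\ge s+1$, write $p\equiv_kq$ if
$$Rg_p=Rg_q\text{ in }G\quad\text{and}\quad\rho_p=\rho_q\text{ in }G_k.$$
Let $\lambda_k(p)$ be the class of $p$. It is periodic along each line, so $n$ integers suffice to store it. For $k=s+1$ the first condition implies the second, so $\lambda_{s+1}$ is given by the ranks of $y$.

**Lemma 5.** *Let $p\equiv_kq$. Let $p'$ lie on the line of $p$, and $q'$ on the line of $q$. Then $g_p^{-1}g_{p'}=g_q^{-1}g_{q'}$ in $G_k$ if and only if*
$$p'\equiv_kq'\quad\text{and}\quad h(p')-h(p)=h(q')-h(q).$$

*Proof.* Let $T$ be the set of $c\in G_k$ that satisfy $w_p=cw_qc^{-1}$ and whose image in $G$ lies in $R$. Two elements of $T$ of equal height have the same image in $G$, so they coincide by (4), applied to $w_q$. Thus $h$ is injective on $T$.

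Put $c=g_pg_q^{-1}\in T$ and $c'=g_{p'}g_{q'}^{-1}$. The equality in question says $c=c'$. We have $p'\equiv_kq'$ exactly when $c'\in T$, and in that case $h(c')=h(p')-h(q')$. Since also $h(c)=h(p)-h(q)$, the lemma follows. ∎

Fix $k\ge s+1$. Let $x_i^{\sigma_i}$, with $x_i\in X$ and $\sigma_i=\pm1$, be the letter read from position $i$ to $i+1$. Put $o(i)=i$ if $\sigma_i=1$, and $o(i)=i+1$ otherwise. Using formal symbols [height; class, letter], define
$$E_i=\sigma_i\,[\,h(o(i));\ \lambda_k(o(i)),\ x_i\,],\qquad W_p=\sum_{i=p}^{p+|w_p|-1}E_i,\qquad \Phi_p=\sum_{i<p}E_i.$$
The sums run along the line of $p$. The last sum has only finitely many terms at each height.

Let $\tau$ raise all heights by 1. Since $E_{i+|w_i|}=\tau^mE_i$, we have
$$W_p=(\tau^m-1)\Phi_p,\qquad \Phi_p=\sum_{j\ge1}\tau^{-jm}W_p.\tag{6}$$
For $p$ on the $w$-line, let $P_w$ be $W_p$ with heights reduced modulo $m$. It does not depend on $p$.

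**Lemma 6.**

(a) *$p\equiv_{k+1}q$ if and only if $p\equiv_kq$ and $\tau^{-h(p)}\Phi_p=\tau^{-h(q)}\Phi_q$.*

(b) *$P_u$ and $P_v$ are nonzero, and $u,v$ are conjugate in $G_{k+1}$ if and only if $P_u=\tau^jP_v$ for some $j$.*

*Proof.* Suppose $p\equiv_kq$. In the Cayley graph of $G_k$, give the vertex $g_p^{-1}g_{p'}$ the name $(h(p')-h(p),\lambda_k(p'))$. Name the vertices $g_q^{-1}g_{q'}$ in the same way. Lemma 5, applied to the pairs $(p,p)$, $(q,q)$ and $(p,q)$, shows that two such vertices are equal exactly when their names are equal. Hence
$$\pi_k(\rho_p)=\pi_k(\rho_q)\iff\tau^{-h(p)}W_p=\tau^{-h(q)}W_q.$$
Together with (1) and (6), this proves (a).

Left multiplication by $\rho_p=\rho_q$ advances positions by one period, so it adds $m$ to the first entry of a name. Reducing this entry modulo $m$ therefore names the cosets of $\langle\rho_p\rangle$ faithfully. Thus, still for $p\equiv_kq$,
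$$\theta_k(\rho_p)=\theta_k(\rho_q)\iff\tau^{-h(p)}P_{w_p}=\tau^{-h(q)}P_{w_q}.\tag{7}$$
The same naming and Lemma 1(a) show that $P_w\ne0$.

Suppose $u,v$ are conjugate in $G_{k+1}$. Lemma 1(c) gives $p$ on the $u$-line and $q$ on the $v$-line with $\rho_p=\rho_q$ in $G_k$ and $\theta_k(\rho_p)=\theta_k(\rho_q)$. By Lemma 1(b), $u=cvc^{-1}$ in $G_{k+1}$ for some $c=g_pag_q^{-1}$ with $a\in F^{(k)}$. By $(*)$, $p\equiv_kq$. Now (7) gives the required shift.

Conversely, suppose $P_u=\tau^jP_v$. A symbol with nonzero coefficient yields $p$ on the $u$-line and $q$ on the $v$-line with $p\equiv_kq$ and $h(p)\equiv h(q)+j\pmod m$. By (7) and Lemma 1(b), $u$ and $v$ are conjugate in $G_{k+1}$. ∎

### 4.5. Computing one level

We view $\Phi_p$ as a tape with a head at cell $h(p)$. Cell $j$ holds the vector $\Phi_p(j)$ of coefficients at height $j$. Passing from $p$ to $p+1$ changes one cell, at or next to the head, and moves the head by at most one cell. So the tape as seen from the head is a pair of stacks, and stacks can be named canonically.

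**Lemma 7.** *Given $\lambda_k$, in time $O(n\log n)$ we can decide whether $P_u$ is a shift of $P_v$ and, if it is, compute $\lambda_{k+1}$.*

*Proof.* *Naming cell contents.* Consider position 0 on the $w$-line. The sum $W_0$ has at most $n$ terms, with heights in $[-n,n]$. By (6),
$$\Phi_0(j)=\Phi_0(j+m)+W_0(j+m).$$
Moreover, $\Phi_0(j)=0$ for $j\ge n$, and $\Phi_0(j)=P_w(j\bmod m)$ for $j<-n$.

So the contents of the cells $-n-m\le j\le n$ are produced from zero by a tree of $O(n)$ instructions. Each step along one period adds one node to this tree. Apply Lemma 3 to both lines together. This gives integer names to all cell contents that occur, with equal names exactly for equal vectors.

Now $P_u$ and $P_v$ are cyclic strings of $m$ names. Linear-time string matching [KMP] decides whether they are shifts of each other, finds a shift, and finds their least period. Assume that they are shifts of each other.

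*Naming half-tapes.* We use the standard device of hash-consing, implemented deterministically with a balanced search tree. We store records of the form (cell name, pointer to a record). Following the pointers from a record spells an infinite sequence. We maintain the invariant that distinct records spell distinct sequences.

Begin with one self-pointing record for the zero sequence. Add a cycle of records spelling the least period of $P_u$, in the direction of decreasing height. The invariant holds because this period is least and $P_u\ne0$.

To delete the first entry of a sequence, follow the pointer. To prepend an entry, look up the pair (entry, record) among all stored records, and create it only if it is absent. Both operations preserve the invariant and take time $O(\log n)$.

The shifted tape $\tau^{-h(p)}\Phi_p$ corresponds to the pair of records spelling
$$\big(\Phi_p(h(p)),\Phi_p(h(p)+1),\dots\big)\quad\text{and}\quad\big(\Phi_p(h(p)-1),\Phi_p(h(p)-2),\dots\big).$$
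At position 0 of either line, we obtain this pair from the initial records by prepending $O(n)$ entries. For the $v$-line we use the known shift to choose the starting record in the cycle. Each further position needs $O(1)$ operations.

Finally, sort the triples consisting of $\lambda_k(p)$ and the two records, over one period of each line. By Lemma 6(a), their ranks give $\lambda_{k+1}$. ∎

**The algorithm.** Perform the two alignments and compute $\lambda_{s+1}$. For $k=s+1,\dots,d-1$, apply Lemma 7.

If a shift test fails, then by Lemma 6(b) the words are not conjugate in $G_{k+1}$, and hence not in $G_d$. If all tests succeed, the last one shows that they are conjugate in $G_d$. The total time is $O(dn\log n)$. With §4.2, this proves Theorem B. ∎

## 5. Proof of Theorem C

Put $M=N^{(d-1)}$ and $\pi=\pi^M$. The group under study is $F/M'$. Since $d\ge2$, Lemma 1(a) also applies to $F/M=F/(N^{(d-2)})'$.

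**Upper bound.** Let $u,v$ be nontrivial and conjugate in $F/M'$, with $|u|+|v|\le n$. Pass to the rotations given by Lemma 1(c), which adds at most $n$ to the conjugator length. Then $v=a^{-1}ua$ in $F/M'$ with $a\in M$.

Let $g$ be the common image of $u$ and $v$ in $F/M$. If $g=1$, then $u=v$ in $F/M'$ and we are done. Otherwise $g$ has infinite order, and
$$(g-1)\pi(a)=D,\qquad\text{where } D=\pi(v)-\pi(u)\text{ and }\|D\|\le n.$$

Let $L$ be the closed path $uv^{-1}$ at 1 in the Cayley graph of $F/M$. It contains the support of $D$, and its vertices have word length at most $n/2$. If $g^t$ maps one edge of $L$ to another, then $g^t$ has length at most $n$. By Lemma 1(a), $|t|\le n$.

Each $\langle g\rangle$-orbit of edges is a copy of $\mathbb Z$, on which $\pi(a)$ is finitely supported and has difference sequence $D$. So on this orbit $\pi(a)$ vanishes outside the interval spanned by $\operatorname{supp}D$, which has at most $n+1$ elements. Its values there are bounded by the norm of $D$ on the orbit. Consequently,
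$$\|\pi(a)\|\le n(n+1),\qquad\operatorname{supp}\pi(a)\subseteq Y:=\bigcup_{|t|\le n}g^tL.$$

The graph $Y$ is connected, since $L$ contains both 1 and $g$. It has at most $n(2n+1)$ edges. We now use an Euler tour, as in [DLS]. Take each edge $e$ with multiplicity $|\pi(a)(e)|$, directed according to its sign, and add each edge of $Y$ once in each direction.

The resulting directed multigraph is connected and balanced. An Euler circuit at 1 spells a word with flow $\pi(a)$, so this word represents $a$ by (1). Including the rotations, we obtain a conjugator of length at most
$$n+n(n+1)+2n(2n+1)\le9n^2.$$

**Lower bound.** Assume $N\ne1$ and $|X|\ge2$. Fix $x\in X$ and put $H=\langle x\rangle M$. Since $M\le F'$, the element $x$ has infinite order in $F/M$.

The flow $\pi^H(x)$ is a single loop edge at the vertex $H$. By (2), every element commuting with $x$ in $F/M'$ lies in $H$. By Lemma 1(d), the centralizer of $x$ is therefore $\langle x\rangle$.

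The subgroup $M$ is nontrivial and normal in a nonabelian free group, so $H$ is free of rank at least 2. The cycle group of $\Delta_H$ is generated by $\pi^H(x)$ and $\pi^H(M)$. Hence there are $c\in M$ and an edge $e$ with $\pi^H(x)(e)=0$ and $\pi^H(c)(e)\ne0$.

For $t\ge1$, put
$$a_t=\prod_{i=0}^{t-1}x^ic^tx^{-i},\qquad v_t=x^tc^tx^{-t}c^{-t}x.$$
By (1),
$$\pi(a_t^{-1}xa_t)=\pi(x)+t(x^t-1)\pi(c)=\pi(v_t).$$
So $v_t=a_t^{-1}xa_t$ in $F/M'$, and $|v_t|=O(t)$.

Any word $w$ with $w^{-1}xw=v_t$ in $F/M'$ equals $x^ja_t$ there, for some $j$. Therefore
$$|w|\ \ge\ |\pi^H(x^ja_t)(e)|\ =\ t^2\,|\pi^H(c)(e)|\ \ge\ t^2.$$
This proves $\mathrm{CL}(n)=\Omega(n^2)$. ∎
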